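# Blow-up of critical Navier–Stokes norms outside moving holes and wide paraboloids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barker, Fernández-Dalgo and Prange proved that, at a singular point of the three-dimensional Navier–Stokes equations, the $L^3$ norm is unbounded outside the paraboloid $|x|^2<a|t|$ when $a<26.92\ldots$. We show that the paraboloid can be replaced by arbitrary measurable sets of even larger volume, with no condition on their shape, position or dependence on time. One may also remove any sets whose complements are thick at a small parabolic scale. For the paraboloid itself we reach $a<132.86\ldots$, beyond the Stokes-eigenvalue threshold known for non-endpoint norms. These results hold in every $L^{3,q}$ with $q<\infty$. For axisymmetric solutions we remove the restriction on the aperture and obtain a double-logarithmic blow-up rate in $L^{3,\infty}$.

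## 1. Introduction

Throughout, $v$ is a Leray–Hopf solution of
$$\partial_tv-\Delta v+v\cdot\nabla v+\nabla p=0,\qquad \operatorname{div}v=0\qquad\text{in }\mathbb R^3\times(-1,0),$$
which is smooth for $t<0$. The pressure is $p=\mathcal R_i\mathcal R_j(v_iv_j)$, where the $\mathcal R_i$ are the Riesz transforms. This is the setting of [BFP].

We write $\tau=-t$, $B_\rho=B(0,\rho)$ and $Q_\rho=B_\rho\times(-\rho^2,0)$. The weak $L^2$ limit of $v(t)$ as $t\uparrow0$ is denoted by $v_0$. A point $(x,0)$ is *singular* if $v$ is unbounded on $B(x,\rho)\times(-\rho^2,0)$ for every small $\rho>0$.

### Previous results

Let $\lambda_S=20.19\ldots$ be the first Dirichlet–Stokes eigenvalue of $B_1$.

* Neustupa [Ne] proved that $(0,0)$ is regular if $v$ satisfies a non-endpoint Serrin condition outside the paraboloid $|x|<\sqrt{a\tau}$, where $a<4\lambda_S=80.76\ldots$. The condition is $v\in L^r_tL^s_x$ with $2/r+3/s=1$ and $3\le r<\infty$.
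* Barker, Fernández-Dalgo and Prange [BFP] reached the endpoint. If $(0,0)$ is singular and $a<\frac43\lambda_S=26.92\ldots$, then
$$\limsup_{t\uparrow0}\|v(t)\|_{L^3(B_{\sqrt a}\setminus B_{\sqrt{a\tau}})}=\infty .$$
For axisymmetric $v$ the same holds in $L^{3,\infty}$. They remark that their method can be modified to cover $a<4\lambda_S$.

To my knowledge, these are the best criteria that assume nothing in a parabolic core.

With no set removed, the $L^3$ theorem is due to Escauriaza, Seregin and Šverák [ESS]. The full limit was obtained in [Se1, AB1], and Lorentz spaces were treated in [Ph]. For axisymmetric solutions, Ożański and Palasek [OP] proved a double-logarithmic rate for the $L^{3,\infty}$ norm over all of $\mathbb R^3$. The recent axisymmetric criteria of Zhang [Zh] and Palasek [Pa] impose pointwise bounds that must also hold in the core.

### New results

Let $j_l$ denote the spherical Bessel functions, and let $\kappa=5.7634\ldots$ be the first positive zero of $j_2$. Let $c_0>0$ be the absolute constant fixed in Section 4.

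A family of measurable sets $H(t)\subset\mathbb R^3$ is **admissible** if one of the following conditions holds for all $t$ near $0$.

* **(A) Wide paraboloids.** $H(t)=B_{\sqrt{a\tau}}$ for a fixed $a<4\kappa^2=132.86\ldots$.
* **(B) Arbitrary holes of parabolic volume.** $|H(t)|\le|B_{\sqrt{a\tau}}|$ for a fixed $a<4\pi^2=39.47\ldots$.
* **(C) Holes with thick complement.** For a fixed $\gamma\in(0,1]$ and $h=\sqrt{c_0\gamma\tau}$,
$$|B(x,h)\setminus H(t)|\ge\gamma|B_h|\qquad\text{for all }x\in\mathbb R^3 .$$

No regularity of $t\mapsto H(t)$ is required.

**Theorem 1.** *Let $(0,0)$ be singular, let $H$ be admissible, and let $R>0$ and $1\le q<\infty$. Then*
$$\limsup_{t\uparrow0}\|v(t)\|_{L^{3,q}(B_R\setminus H(t))}=\infty. \tag{1}$$
*If in addition*
$$\limsup_{t\uparrow0}\|v(t)\|_{L^{3,\infty}(B_R\setminus H(t))}<\infty, \tag{2}$$
*then the upper limit in (1) is a limit, and*
$$\liminf_{\rho\to0}\rho^{-2}\int_{B_\rho}|v_0|\,dx>0. \tag{3}$$

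**Theorem 2.** *There is an absolute constant $c_*>0$ with the following property. Put $\ell(\tau)=(\log\log(1/\tau))^{c_*}$. Let $v$ be axisymmetric, with meridional part $\tilde v=v_re_r+v_ze_z$, and let $(0,0)$ be singular. Then for every $R>0$,*
$$\limsup_{t\uparrow0}\ \frac{\|\tilde v(t)\|_{L^{3,\infty}(B_R\setminus B_{\ell(\tau)\sqrt\tau})}}{\ell(\tau)}=\infty .$$
*In particular, the axisymmetric conclusion of [BFP] holds for every $a>0$.*

Each of the cases (A) and (B), with $q=3$, strictly contains the $L^3$ theorem of [BFP]. Case (A) also passes Neustupa's threshold $4\lambda_S$. In case (B) one may delete, at each time, the set of volume $1000\,\tau^{3/2}$ on which $|v|$ is largest. In case (C) one may delete thin tubes, thin slabs, or any fixed proportion less than one of all space.

Theorem 2 also localizes a rate of the form obtained in [OP] to the exterior of a paraboloid whose aperture tends to infinity.

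Without symmetry I do not obtain all apertures, and I do not claim that the constants in (A)–(C) are optimal.

### Method

The proofs in [Ne, BFP] use the local energy inequality, where the pressure is the main obstacle. We instead estimate the $L^2$ distance from the velocity to an expanding ball of divergence-free fields in $L^4$. This is a time-dependent variational form of Calderón's splitting [Ca]. The pressure drops out, and the hole enters only through a Poincaré inequality at each fixed time.

Using a Poincaré inequality for damping is Neustupa's idea. We improve its constant by showing that the exterior bound controls the angular momentum of the core.

Theorem 2 combines a Nash–Moser argument with hollow cutoffs, following Lei and Zhang [LZ1], with the vorticity estimates of [CFZ, LZ2, We]. The additional point is that the modulus of continuity of the swirl is needed only for $r\ge\tau^5$.

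## 2. Preliminaries

We use the following standard facts about suitable weak solutions $(U,P)$.

**(F1) Partial regularity** [CKN, Li, ESS]. If $\rho^{-2}\int_{Q_\rho}(|U|^3+|P|^{3/2})$ is below an absolute constant, then $|\nabla^kU|\le C_k\rho^{-1-k}$ on $Q_{\rho/2}$ for all $k\ge0$. The singular set, including its part at the final time, has zero one-dimensional parabolic Hausdorff measure.

**(F2) Compactness and persistence of singularities** [Li, RS, AB2]. A sequence bounded in $L^3(Q_\rho)\times L^{3/2}(Q_\rho)$ has a subsequence that converges to a suitable weak solution on every $Q_{\rho'}$ with $\rho'<\rho$. The velocities converge strongly in $L^3$ and the pressures weakly in $L^{3/2}$. If $(0,0)$ is singular for every term, it is singular for the limit.

**(F3) Backward uniqueness and unique continuation** [ESS]. Suppose $\omega$ is bounded, $\partial_t\omega$ and $\nabla^2\omega$ are locally square integrable, and $|\partial_t\omega-\Delta\omega|\le C(|\omega|+|\nabla\omega|)$.

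* If this holds on $\{|x|>L\}\times(-1,0)$ and $\omega(\cdot,0)=0$, then $\omega=0$ there.
* If it holds on $\mathbb R^3\times I$ for an open interval $I$, and $\omega=0$ for $|x|>L$, then $\omega=0$ on $\mathbb R^3\times I$.

### Localization

We use a standard truncation; compare [AB1]. Near a regular point $(x,0)$, all spatial derivatives of $v$ are bounded up to $t=0$. The same is true of $p$, since its far-field part is controlled by the energy. By the equation, it is also true of $\partial_tv$. In particular, (F1) gives
$$v(x,t)\to v_0(x)\quad\text{for a.e. }x. \tag{4}$$

Given $R$, (F1) provides radii $0<R_0<R_1<R_2<R$ such that $(x,0)$ is regular whenever $R_0\le|x|\le R_2$. Take a radial $\chi\in C_c^\infty(B_{R_2})$ equal to $1$ near $\overline{B_{R_1}}$. Let $\mathcal B$ be the Bogovskii right inverse of the divergence on $\{R_1<|x|<R_2\}$, and set
$$u=\chi v-\mathcal B(v\cdot\nabla\chi),\qquad p_u=\chi p .$$
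If $v$ is axisymmetric, we average the corrector over rotations about the axis, so that $u$ is axisymmetric too.

On some interval $[-T,0)$, the field $u$ is smooth, divergence free, supported in $B_R$, and belongs to $L^\infty L^2\cap L^2H^1$. It equals $v$ on $B_{R_1}$ and is bounded on $\{|x|\ge R_0\}$. It solves
$$\partial_tu-\Delta u+u\cdot\nabla u+\nabla p_u=f, \tag{5}$$
where $f$ is supported in $\{R_1\le|x|\le R_2\}$ and is bounded together with all its spatial derivatives. Taking the divergence gives
$$p_u=\mathcal R_i\mathcal R_j(u_iu_j)+\Delta^{-1}\operatorname{div}f, \tag{6}$$
and the last term is bounded.

Below, $\mathbb P$ is the Leray projector, $L^2_\sigma=\mathbb PL^2(\mathbb R^3)$, and $\delta_yg=g(\cdot+y)-g$.

## 3. Two Poincaré inequalities

**Lemma 3.** *If $w\in H_0^1(B_1)$ is divergence free and $\int x\times w\,dx=0$, then $\|\nabla w\|_2^2\ge\kappa^2\|w\|_2^2$.*

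*Proof.* Let $w\neq0$ minimize the Rayleigh quotient in this class, and let $k^2$ be the minimum, with $k>0$. Then $w$ is smooth up to the boundary, and
$$-\Delta w+\nabla\Pi=k^2w+c\times x$$
for some $c\in\mathbb R^3$ and some harmonic $\Pi$.

Put $\psi=x\cdot w$ and $\xi=x\cdot\operatorname{curl}w$. Both have mean zero on each sphere centred at $0$, and
$$(\Delta+k^2)\psi=x\cdot\nabla\Pi,\qquad(\Delta+k^2)\xi=-2c\cdot x .$$
The boundary condition and $\operatorname{div}w=0$ give $\psi=\partial_n\psi=\xi=0$ on $\partial B_1$. Moreover,
$$\int x_i\xi=\int w\cdot(e_i\times x)=0 .$$

The functions $\psi$ and $\xi$ cannot both vanish. If they did, $w$ would be a tangent field with zero surface divergence and curl on every sphere, and hence zero. So one of them has a nonzero spherical harmonic coefficient of some degree $l\ge1$. Write $s=|x|$. There are three cases.

* *A coefficient of $\psi$.* Since $x\cdot\nabla\Pi$ is harmonic, it has the form $\alpha j_l(ks)+\beta s^l$. The two boundary conditions force $0=kj_l'(k)-lj_l(k)=-kj_{l+1}(k)$.
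* *A coefficient of $\xi$ with $l\ge2$.* It equals $\alpha j_l(ks)$, so $j_l(k)=0$.
* *A coefficient of $\xi$ with $l=1$.* It equals $\alpha(j_1(ks)-j_1(k)s)$. The moment condition gives
$$0=\int_0^1\big(j_1(ks)-j_1(k)s\big)s^3\,ds=\frac{j_2(k)}k-\frac{j_1(k)}5=\frac{j_3(k)}5 .$$

In every case $k$ is a zero of some $j_m$ with $m\ge2$. The first positive zero of $j_m$ increases with $m$, so $k\ge\kappa$. ∎

**Lemma 4.** *Let $B=B_{\sqrt a}$.*

*(i) If $0<\mu<\kappa^2/a$, there is $K$ such that every divergence-free $w\in H^1(\mathbb R^3)$ satisfies*
$$\mu\|w\|_2^2\le\|\nabla w\|_2^2+K\|w\|_{L^2(B^c)}^2+K\Big|\int_Bx\times w\Big|^2 .$$

*(ii) If $0<\mu<\pi^2/a$, there is $K$ such that, for all $w\in H^1(\mathbb R^3)$ and all measurable $H$ with $|H|\le|B|$,*
$$\mu\|w\|_2^2\le\|\nabla w\|_2^2+K\|w\|_{L^2(H^c)}^2 .$$

*Proof.* If (i) fails, there are $w_n$ with $\|w_n\|_2=1$ and $\|\nabla w_n\|_2^2\le\mu$, such that $\|w_n\|_{L^2(B^c)}\to0$ and $\int_Bx\times w_n\to0$. By Rellich's theorem, a subsequence converges in $L^2(\mathbb R^3)$. The limit lies in $H_0^1(B)$ and, after scaling, contradicts Lemma 3.

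The same argument proves (ii) for scalar functions and $H=B$, since $\pi^2/a$ is the first Dirichlet eigenvalue of $B$. Apply this to the symmetric decreasing rearrangement $w^*$ of $|w|$. The general case follows because $\|\nabla w^*\|_2\le\|\nabla w\|_2$ and $\|w^*\|_{L^2(B^c)}\le\|w\|_{L^2(H^c)}$. ∎

## 4. The distance to an expanding convex set

**Proposition 5.** *Let $H$ be admissible and assume (2). Then, for $t$ near $0$, we can write $u=b+w$ with*
$$\|b(t)\|_4\le\tau^{-1/8},\qquad\|w(t)\|_2^2+\int_t^0\|\nabla w\|_2^2\,ds\le C\tau^{1/2}. \tag{7}$$

*Proof.* After decreasing $T$, the admissibility condition holds on $[-T,0)$, and
$$\|u(t)\|_{L^{3,\infty}(H(t)^c)}\le M \tag{8}$$
there. Let $\varepsilon\in(0,1)$, to be chosen in Step 4, and define
$$\mathcal K(t)=\{b\in L^2_\sigma:\ \|b\|_4\le\varepsilon\tau^{-1/8}\}.$$
This set is closed, convex and translation invariant, and it increases with $t$. Let $b(t)$ be the $L^2$ projection of $u(t)$ onto $\mathcal K(t)$, and put $w=u-b$. Then
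$$\langle w,b'\rangle\le\langle w,b\rangle\qquad\text{for all }b'\in\mathcal K(t). \tag{9}$$

**Step 1: an energy inequality without pressure.** Taking $b'=b(\cdot\pm y)$ in (9) and adding gives $\langle\delta_yw,\delta_yb\rangle\ge0$. Hence
$$\|\delta_yw\|_2^2+\|\delta_yb\|_2^2\le\|\delta_yu\|_2^2 .$$
It follows that $w,b\in H^1$ and $\langle\nabla w,\nabla b\rangle\ge0$. Set
$$E=\|w\|_2^2,\qquad D=\langle\nabla w,\nabla u\rangle=\|\nabla w\|_2^2+\langle\nabla w,\nabla b\rangle .$$

The sets $\mathcal K(t)$ are multiples of one convex set, and projections are 1-Lipschitz. So $b$ and $w$ are locally Lipschitz in time with values in $L^2$.

For $t'>t$ we have $b(t)\in\mathcal K(t')$, so $E(t')\le\|u(t')-b(t)\|_2^2$. Thus, for a.e. $t$,
$$\tfrac12E'\le\langle w,\partial_tu\rangle=-D+\int(u\cdot\nabla w)\cdot b+\langle f,w\rangle .$$
Here we used $\operatorname{div}w=0$ and $\int(u\cdot\nabla w)\cdot w=0$. By the Hölder and Gagliardo–Nirenberg inequalities, the integral is at most
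$$\|\nabla w\|_2(\|w\|_4+\|b\|_4)\|b\|_4\le C\varepsilon(E/\tau)^{1/8}D^{7/8}+\varepsilon^2\tau^{-1/4}D^{1/2}.$$
Also $\langle f,w\rangle\le\varepsilon E/\tau+C_\varepsilon\tau$. Therefore, with an absolute constant $C_1$,
$$\tfrac12E'+(1-C_1\varepsilon)D\le C_1\varepsilon E/\tau+C_\varepsilon\tau^{-1/2}. \tag{10}$$

In Steps 2 and 3 we find $\mu>1/4$, **independent of $\varepsilon$**, such that
$$\mu E\le\tau D+C_\varepsilon\tau^{1/2}. \tag{11}$$

To prove (11), fix $t$ and apply the scaling $u\mapsto\sqrt\tau\,u(\sqrt\tau\,\cdot)$. This reduces matters to $\tau=1$. Split $u1_{H^c}=g_1+g_2$, where $g_1=u1_{H^c\cap\{|u|\le\eta\}}$. By (8),
$$\|g_1\|_4^4\le4M^3\eta,\qquad\|g_2\|_2^2\le3M^3/\eta. \tag{12}$$

**Step 2: proof of (11) in cases (A) and (B).** Choose $\eta=\eta(\varepsilon,M)$ so small that $\mathbb Pg_1\in\mathcal K$. By the minimality of $b$,
$$\|w\|_2\le\|\mathbb P(u-g_1)\|_2\le\|u\|_{L^2(H)}+\|g_2\|_2\le\|w\|_{L^2(H)}+|H|^{1/4}+\|g_2\|_2 .$$
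Thus $\|w\|_2-\|w\|_{L^2(H)}\le C_\varepsilon$. Multiplying by $\|w\|_2+\|w\|_{L^2(H)}$ gives
$$\|w\|_{L^2(H^c)}^2\le C_\varepsilon E^{1/2}. \tag{13}$$

In case (B), choose $1/4<\mu<\mu'<\pi^2/a$. Lemma 4(ii) gives $\mu'E\le D+C_\varepsilon E^{1/2}$, and (11) follows by Young's inequality.

In case (A), the same argument works with Lemma 4(i), provided that $|\int_Bx\times w|\le C$ in the rescaled variables. The contribution of $b$ to this moment is bounded because $\|b\|_4\le1$. It therefore suffices to prove, in the original variables,
$$\Big|\int_{B_\rho}x\times u(t)\,dx\Big|\le C\rho^3,\qquad\rho=\sqrt{a\tau}. \tag{14}$$

Let $\chi_0\in C_c^\infty(B_2)$ be radial and equal to $1$ on $B_1$. For a unit vector $e$, put $\phi=\chi_0(x/\rho)\,e\times x$. This field is divergence free. Both $\Delta\phi$ and the symmetric part of $\nabla\phi$ vanish outside $S=B_{2\rho}\setminus B_\rho$.

For $s\in[t,0)$ the shell $S$ lies in $H(s)^c$. So (5) and (8) give
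$$\Big|\frac d{ds}\int u(s)\cdot\phi\Big|\le C\int_S\big(\rho^{-1}|u|+|u|^2\big)+C\rho^4\le C\rho .$$

As $s\uparrow0$, the part of $\int u(s)\cdot\phi$ over $H(s)$ tends to zero by the energy bound. The part over $H(s)^c$ is at most $C\rho^3$ in absolute value, by (8). Integrating over $(t,0)$ yields $|\int u(t)\cdot\phi|\le C\rho^3$. The part of this integral over $S$ is also $O(\rho^3)$, which proves (14).

**Step 3: proof of (11) in case (C).** In the rescaled variables, $h^2=c_0\gamma$. Let $\mathcal Ag(x)$ be the average of $g$ over $B(x,h)\setminus H$. Similar averages appear in the theory of determining volume elements [JT]. For $m=2,4$, Jensen's inequality gives
$$\|\mathcal Ag\|_m^m\le\gamma^{-1}\|g\|_m^m,\qquad\|g-\mathcal Ag\|_m^m\le\gamma^{-1}\sup_{|y|\le h}\|\delta_yg\|_m^m. \tag{15}$$

The Lagrange multiplier rule gives $\lambda\ge0$ such that
$$\langle w,\phi\rangle=\lambda\int|b|^2b\cdot\phi\qquad\text{for all }\phi\in L^2_\sigma\cap L^4 .$$
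In particular $\langle w,b\rangle=\lambda\|b\|_4^4$. Since $\mathbb P$ is bounded on $L^4$, every $g\in L^2\cap L^4$ satisfies
$$\langle w,g\rangle=\langle w,\mathbb Pg\rangle\le C\lambda\|b\|_4^3\|g\|_4\le\tfrac12\langle w,b\rangle+C\lambda\|g\|_4^4. \tag{16}$$

We use two elementary inequalities for vectors:
$$\tfrac14|\alpha-\beta|^4\le\big||\alpha|\alpha-|\beta|\beta\big|^2\le4\big(|\alpha|^2\alpha-|\beta|^2\beta\big)\cdot(\alpha-\beta).$$
The second one, together with the choice $\phi=\delta_{-y}\delta_yb$, gives $\lambda\|\delta_y(|b|b)\|_2^2\le4\langle\delta_yw,\delta_yb\rangle$. Passing to difference quotients, we get $\lambda\|\nabla(|b|b)\|_2^2\le4D$ when $\lambda>0$. The first one then yields
$$\lambda\|\delta_yb\|_4^4\le16|y|^2D, \tag{17}$$
which is trivial when $\lambda=0$.

Choose $\eta$ in (12) so small that $2\mathbb P\mathcal Ag_1\in\mathcal K$. By (9), $\langle w,\mathcal Ag_1\rangle\le\frac12\langle w,b\rangle$. Since $\mathcal Au=\mathcal Ag_1+\mathcal Ag_2$, the estimates (15)–(17) give
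$$\begin{aligned}E+\langle w,b\rangle&=\langle w,\mathcal Ag_1\rangle+\langle w,\mathcal Ag_2\rangle+\langle w,w-\mathcal Aw\rangle+\langle w,b-\mathcal Ab\rangle\\&\le\langle w,b\rangle+C_\varepsilon E^{1/2}+(c_0DE)^{1/2}+Cc_0D .\end{aligned}$$
Hence $E\le C_2c_0D+C_\varepsilon$ with an absolute constant $C_2$. We fix $c_0=1/C_2$ and obtain (11) with $\mu=1$.

**Step 4: conclusion.** Since $\mu>1/4$ does not depend on $\varepsilon$, we can choose $\varepsilon,\nu>0$ with
$$(1-C_1\varepsilon-\nu)\mu-C_1\varepsilon\ge\tfrac14+\nu .$$
Then (10) and (11) give
$$E'+2\nu D+\big(\tfrac12+2\nu\big)E/\tau\le C\tau^{-1/2}. \tag{18}$$
Thus $(\tau^{-1/2-2\nu}E)'\le C\tau^{-1-2\nu}$. Integrating from $-T$ gives $E\le C\tau^{1/2}$. Integrating (18) over $(t,0)$ then gives $\int_t^0D\le C\tau^{1/2}$. ∎

## 5. Proof of Theorem 1

If (2) fails, then (1) holds because $L^{3,q}\subset L^{3,\infty}$. So assume (2).

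**Proof of (3).** We use the rescaling argument of [ESS]. Suppose (3) fails. Choose $s_k\to0$ with $s_k^{-2}\int_{B_{s_k}}|v_0|\le k^{-3}$, and put $\rho_k=s_k/k$. Then
$$\int_{B_k}|\rho_kv_0(\rho_kx)|\,dx\le1/k. \tag{19}$$

Let $u_k=\rho_ku(\rho_kx,\rho_k^2t)$ and $p_k=\rho_k^2p_u(\rho_kx,\rho_k^2t)$. On any fixed $Q_\rho$, these are unforced suitable weak solutions once $k$ is large.

The bounds (7) are scale invariant. Hence $u_k$ is bounded in $L^{10/3}+L^4$ on every slab $\mathbb R^3\times(-S,0)$, and $u_k\otimes u_k$ is bounded in $L^{5/3}+L^2$ there. By (6), $p_k$ is bounded in $L^{5/3}+L^2$ up to a term that tends to zero uniformly.

By (F2), a subsequence converges to a suitable weak solution $(U,P)$ on $\mathbb R^3\times(-\infty,0)$ that is singular at $(0,0)$. On every slab,
$$U\in L^{10/3}+L^4,\qquad P\in L^{5/3}+L^2. \tag{20}$$

For $\phi\in C_c^\infty(\mathbb R^3)$, the equation bounds $\frac d{dt}\int u_k\cdot\phi$ in $L^{3/2}(-1,0)$, uniformly in $k$. Together with (19), this shows that $U(t)\to0$ in distributions as $t\uparrow0$.

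By (20),
$$\int_{-4}^0\int_{B(x,2)}\big(|U|^3+|P|^{3/2}\big)\to0\qquad\text{as }|x|\to\infty .$$
By (F1), $U$ and its spatial derivatives are therefore bounded on $\{|x|>L\}\times(-1,0)$ for some $L$. The first part of (F3), applied to the vorticity, gives $\operatorname{curl}U=0$ there.

The singular points of $U$ with $-1<t<0$ lie in $\{|x|\le L\}$. By (F1), their times form a relatively closed null set. Locally in time off this set, $U$ and its spatial derivatives are bounded on $\mathbb R^3$. The second part of (F3) gives $\operatorname{curl}U(t)=0$ on $\mathbb R^3$ for a.e. $t\in(-1,0)$.

Thus $U(t)$ is harmonic, and (20) forces $U=0$ on $\mathbb R^3\times(-1,0)$. This contradicts the singularity at $(0,0)$ and proves (3).

**The full limit.** We have $\rho^{-2}\int_{B_\rho}|v_0|\le C\|v_0\|_{L^{3,q}(B_\rho)}$. If $v_0\in L^{3,q}(B_R)$ with $q<\infty$, the right side tends to zero with $\rho$. So (3) implies $\|v_0\|_{L^{3,q}(B_R)}=\infty$.

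For every measurable $S\subset B_R$,
$$\liminf_{t\uparrow0}|S\setminus H(t)|\ge\gamma|S|. \tag{21}$$
In cases (A) and (B) this is clear, with $\gamma=1$. In case (C), let $m_h=1_{B_h}/|B_h|$. Since $1_S*m_h\to1_S$ in $L^1$,
$$|S\setminus H(t)|=\int_S1_{H(t)^c}*m_h+o(1)\ge\gamma|S|+o(1).$$

Apply (21) to $S=B_R\cap\{|v_0|>\alpha\}$ and use (4). This gives
$$\liminf_{t\uparrow0}\big|\{x\in B_R\setminus H(t):|v(x,t)|>\alpha\}\big|\ge\gamma\big|\{x\in B_R:|v_0(x)|>\alpha\}\big| .$$
Fatou's lemma in the formula $\|g\|_{L^{3,q}}^q=3\int_0^\infty\alpha^{q-1}|\{|g|>\alpha\}|^{q/3}d\alpha$ now shows that $\|v(t)\|_{L^{3,q}(B_R\setminus H(t))}\to\infty$. ∎

## 6. Proof of Theorem 2

By (F1), the singular point lies on the axis of symmetry. We use cylindrical coordinates $(r,\theta,z)$ about that axis.

### 6.1. An oscillation lemma with no assumption in the core

The argument follows [LZ1]. We work on a short time interval and track the constants, in the spirit of [Se2, OP].

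**Lemma 6.** *There is an absolute constant $C_0$ with the following property. Let $\Lambda\ge2$ and $d=\Lambda^{-2}$. On $B_2\times(-d,0)$, let $V$ be smooth and divergence free, with*
$$\|V\|_{L^{8/3}((B_2\setminus B_1)\times(-d,0))}\le\Lambda .$$
*Let $\Gamma$ be smooth, bounded and axisymmetric, vanish on the axis, and solve*
$$\mathcal L\Gamma:=\Big(\partial_t+V\cdot\nabla+\frac2r\partial_r-\Delta\Big)\Gamma=0 .$$
*Then*
$$\sup_{B_1\times(-d/4,0)}|\Gamma|\le\big(1-e^{-\Lambda^{C_0}}\big)\sup_{B_2\times(-d,0)}|\Gamma| .$$

*Proof.* Normalize so that $|\Gamma|\le1$. By symmetry it suffices to bound $\Gamma$ from above. All constants in this proof are absolute.

For smooth axisymmetric $g$ and $\phi$, with $\phi$ compactly supported,
$$\int\frac2r(\partial_rg)\phi\,dx=-\int g\,\frac2r\partial_r\phi\,dx-4\pi\int(g\phi)|_{r=0}\,dz. \tag{22}$$
If $\phi$ depends only on $|x|$ and is constant on $B_1$, then $|r^{-1}\partial_r\phi|\le|\nabla\phi|$.

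Fix a radial nonincreasing $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_{3/2}$. Put $A(t)=1+\|V(t)\|_{L^2(B_2\setminus B_1)}$. By Hölder's inequality, every interval $I\subset(-d,0)$ satisfies
$$\int_IA^2\,dt\le C\Lambda^2|I|^{1/4}. \tag{23}$$

*Step 1: positivity from the axis.* Let $y(t)=\int(1-\Gamma)\zeta^4\,dx$. We have $0\le1-\Gamma\le2$, and $1-\Gamma=1$ on the axis. So (22) gives
$$y'=4\pi\int\zeta^4|_{r=0}\,dz+\int(1-\Gamma)\Big(V\cdot\nabla+\frac2r\partial_r+\Delta\Big)\zeta^4\,dx\ge c-CAy^{1/2}\ge\frac c2-CA^2y .$$
Apply Gronwall's inequality on intervals of length $\Lambda^{-8}$, using (23). We obtain $y(t)\ge c\Lambda^{-8}$ for $t\ge-3d/4$. For these $t$ and a small $c'>0$, the set $Z_t=\{1-\Gamma(t)\ge c'\Lambda^{-8}\}$ therefore satisfies
$$\int_{Z_t}\zeta^2\,dx\ge c'\Lambda^{-8}. \tag{24}$$

*Step 2: a logarithmic estimate.* For $\eta\in(0,1)$, put
$$g=\log\frac{1+\eta}{1+\eta-\Gamma}.$$
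Then $g$ is bounded, $g\ge-\log2$, $g=0$ on the axis, and $\mathcal Lg=-|\nabla g|^2$.

Let $m=\int\zeta^2$, $\bar g=m^{-1}\int g\zeta^2$ and $N=\int|\nabla g|^2\zeta^2$. The weighted Poincaré inequality [Mo] states that $\int(g-\bar g)^2\zeta^2\le CN$. Testing the equation with $\zeta^2$ gives
$$m\bar g'+N=\int(g-\bar g)\Big(V\cdot\nabla+\frac2r\partial_r\Big)\zeta^2+\bar g\int\frac2r\partial_r\zeta^2-\int\nabla g\cdot\nabla\zeta^2 .$$
The middle term is at most $C$, because $\partial_r\zeta\le0$ and $\bar g\ge-\log2$. The other two terms are at most $CAN^{1/2}$. Hence
$$m\bar g'+N/2\le CA^2. \tag{25}$$

On $Z_t$ we have $|g|\le C\Lambda$. By (24) and the Poincaré inequality, $\bar g^2\le C\Lambda^8(1+N)$ for $t\ge-3d/4$. Thus
$$\bar g'+c\Lambda^{-8}\bar g^2\le CA^2 .$$

The function $G=\bar g-C\int_{-3d/4}^tA^2$ is nonincreasing, and $G'\le-c\Lambda^{-8}G^2$ while $G>0$. With (23), this gives $\bar g\le C\Lambda^{10}$ on $[-d/2,0)$. Then (25) gives $\int_{-d/2}^0N\le C\Lambda^{10}$. Consequently
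$$\|g\|_{L^2(B_{3/2}\times(-d/2,0))}\le C\Lambda^{10}. \tag{26}$$

*Step 3: Moser iteration.* For $1\le s\le3/2$, let $P_s=B_s\times(-(2s-1)d/4,0)$. Given $s<s'$, let $\phi$ be a standard cutoff between $P_s$ and $P_{s'}$, radial in space. Multiply $\mathcal Lg\le0$ by $g_+^{2\beta-1}\phi^2$, where $\beta\ge1$. The axis term in (22) vanishes, and we get
$$\sup_t\int g_+^{2\beta}\phi^2+\iint|\nabla(g_+^\beta\phi)|^2\le C\iint_{P_{s'}}g_+^{2\beta}\Big(\frac{\Lambda^2}{(s'-s)^2}+|V||\nabla\phi|\Big).$$

Since $\nabla\phi=0$ on $B_1$, only the assumed norm of $V$ is needed. The Hölder and Sobolev inequalities give
$$\|g_+^\beta\|_{L^{10/3}(P_s)}\le\frac{C\Lambda}{s'-s}\|g_+^\beta\|_{L^{16/5}(P_{s'})} .$$
As $10/3>16/5$, iteration yields
$$\sup_{P_s}g_+\le\Big(\frac\Lambda{s'-s}\Big)^C\|g_+\|_{L^{16/5}(P_{s'})}\le\frac12\sup_{P_{s'}}g_++\Big(\frac\Lambda{s'-s}\Big)^{C'}\|g_+\|_{L^2(P_{3/2})} .$$

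The usual absorption lemma and (26) give $g\le\Lambda^{C_0}$ on $P_1$, uniformly in $\eta$. Letting $\eta\to0$ proves the lemma. ∎

### 6.2. A modulus for the swirl outside a shrinking core

Set $c_*=1/(4C_0)$. Suppose that Theorem 2 fails. Then, for some $M$ and all small $\tau$,
$$\|\tilde v(t)\|_{L^{3,\infty}(B_R\setminus B_{\ell(\tau)\sqrt\tau})}\le M\ell(\tau). \tag{27}$$

Let $u$ be the localization from Section 2, let $\tilde u$ be its meridional part, and put $\Gamma=ru_\theta$. Then $\mathcal L\Gamma=rf_\theta$ with $V=\tilde u$. By the maximum principle, $\Gamma$ is bounded. We claim that
$$|\Gamma(x,t)|\le C|\log(r+\tau)|^{-3}\qquad\text{whenever }r+\tau\le\tfrac12. \tag{28}$$

For $|x|\ge R_0$ this follows from $|\Gamma|\le Cr$. So let $|x|<R_0$. Since $\Gamma$ is bounded, we may assume that $\sigma=r+\tau$ is small. Put
$$x_0=(0,0,x_3),\qquad\Lambda=\ell(\sigma)^2,\qquad d=\Lambda^{-2},\qquad\rho_j=2^j\sigma^{1/3},$$
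and let $\mathcal C_j=B(x_0,\rho_j)\times(-d\rho_j^2/4,0)$. Then $(x,t)\in\mathcal C_0$.

Consider the indices $j\ge0$ with $\rho_j\le\sigma^{1/4}$. There are at least $c|\log\sigma|$ of them. For each, $d\rho_j^2\ge\sigma$ and $B(x_0,2\rho_j)\subset B_{R_1}$, where $u=v$ and $f=0$.

For small $s$, the function $\ell(s)$ decreases and $s^{1/8}\ell(s)$ increases. Hence
$$\ell(s)\sqrt s\le\frac{\ell(\sigma)\rho_j}{\Lambda}\le\frac{\rho_j}2\quad\text{for }s\le d\rho_j^2,\qquad\rho_j^{-2}\int_0^{d\rho_j^2}\ell(s)^{8/3}\,ds\le C\ell(\sigma)^{8/3}.$$

The shell $\{\rho_j\le|y-x_0|<2\rho_j\}$ meets $B_{\rho_j/2}$ only if $\rho_j/2<|x_0|<5\rho_j/2$. This excludes at most three indices. For every other $j$, (27) shows that the drift $V(y,s)=\rho_j\tilde v(x_0+\rho_jy,\rho_j^2s)$ satisfies
$$\|V\|_{L^{8/3}((B_2\setminus B_1)\times(-d,0))}\le CM\ell(\sigma)\le\Lambda .$$

For these $j$, Lemma 6 gives $\sup_{\mathcal C_j}|\Gamma|\le(1-e^{-\Lambda^{C_0}})\sup_{\mathcal C_{j+1}}|\Gamma|$. Since $\Lambda^{C_0}=\sqrt{\log|\log\sigma|}$, we obtain
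$$|\Gamma(x,t)|\le C\exp\Big(-c|\log\sigma|\,e^{-\sqrt{\log|\log\sigma|}}\Big)\le C|\log\sigma|^{-3}.$$
This proves (28).

### 6.3. The bound (28) implies regularity

At a fixed time, the right side of (28) does not tend to zero as $r\to0$. So the modulus criteria of [LZ2, We, Pa] do not apply as stated. We run their energy argument from a well-chosen late time.

Let $\omega=\operatorname{curl}u$, and put
$$F=\frac{u_\theta}r,\quad W=\frac{u_r}r,\quad J=\frac{\omega_r}r=-\partial_zF,\quad\Omega=\frac{\omega_\theta}r,\quad Y=\|J\|_2^2+\|\Omega\|_2^2 .$$
The four quotients are smooth across the axis [LW] and compactly supported. We use the known elliptic bounds [CFZ, We]
$$\|\nabla W\|_2\le C\|\Omega\|_2,\qquad\|\nabla^2W\|_2\le C\|\partial_z\Omega\|_2. \tag{29}$$

The vorticity equations are
$$\begin{aligned}\Big(\partial_t+\tilde u\cdot\nabla-\Delta-\frac2r\partial_r\Big)J&=\operatorname{curl}(u_\theta e_\theta)\cdot\nabla W+\frac{(\operatorname{curl}f)_r}r,\\ \Big(\partial_t+\tilde u\cdot\nabla-\Delta-\frac2r\partial_r\Big)\Omega&=-2FJ+\frac{(\operatorname{curl}f)_\theta}r .\end{aligned}$$
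The forcing terms are bounded by $|\nabla\operatorname{curl}f|$. Test the equations with $J$ and $\Omega$, integrate the curl by parts, and drop the axis terms, which have the favourable sign. This gives
$$\tfrac12Y'+\|\nabla J\|_2^2+\|\nabla\Omega\|_2^2\le\|\nabla J\|_2\|u_\theta\nabla W\|_2+\int|F|(J^2+\Omega^2)+CY^{1/2}. \tag{30}$$

*Step 1: good starting times.* We use the argument of [FGT]. The function $X=1+\|\nabla u\|_2^2$ is integrable in time and satisfies $X'+\|\Delta u\|_2^2\le CX^3$. Dividing by $X^2$ gives $\int\|\Delta u\|_2^2X^{-2}\,dt<\infty$. Hölder's inequality then gives $\int\|\Delta u\|_2^{2/3}\,dt<\infty$.

Since $Y\le\|\nabla\omega\|_2^2=\|\Delta u\|_2^2$, the function $Y^{1/3}$ is integrable. Hence there are times $t_0$ arbitrarily close to $0$ with
$$Y(t_0)\le|t_0|^{-3}. \tag{31}$$

*Step 2: a conditional Hardy inequality.* Let $r_*\in(0,1/4)$. Consider a time at which
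$$\tau<r_*,\qquad Y(t)\le\tau^{-4}. \tag{32}$$
For $\tau^5\le r\le r_*$, (28) gives $|\Gamma|\le C|\log r|^{-3}$.

For smaller $r$ we use $J=-\partial_zF$ and the compact support, which give $\sup_z\int_0^\infty F^2r\,dr\le CY$. By the Cauchy–Schwarz inequality,
$$\int_0^{\tau^5}|u_\theta||\log r|\,dr\le CY^{1/2}\Big(\int_0^{\tau^5}r\log^2r\,dr\Big)^{1/2}\le CY^{1/2}\tau^{5/2}\le C\tau^{1/2}.$$
Adding the two ranges, we get
$$\sup_z\int_0^{r_*}|u_\theta||\log r|\,dr\le\frac C{|\log r_*|}, \tag{33}$$
with $C$ independent of $r_*$ and $t$.

If an axisymmetric function $\varphi$ vanishes for $r\ge r_*$, then
$$\varphi(r,z)^2\le|\log r|\int_0^{r_*}|\partial_r\varphi(s,z)|^2s\,ds .$$
For general axisymmetric $\varphi\in H^1$, apply this after multiplying by a cutoff equal to $1$ for $r\le r_*/2$. For $r\ge r_*/2$, use $|F|\le Cr_*^{-2}$. Together with (33), this yields
$$\int|F|\varphi^2\,dx\le\frac C{|\log r_*|}\|\nabla\varphi\|_2^2+C(r_*)\|\varphi\|_2^2. \tag{34}$$

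*Step 3: the bootstrap.* Note that $u_\theta^2\le\|\Gamma\|_\infty|F|$. Apply (34) to $J$, $\Omega$ and $|\nabla W|$, and use (29). If $r_*$ is fixed small enough, the gradient terms on the right of (30) are absorbed. Thus
$$Y'\le C_3(Y+1)\qquad\text{whenever (32) holds},$$
with $C_3$ independent of time.

Choose $t_0$ as in (31), so close to $0$ that $|t_0|<r_*$ and
$$e^{C_3|t_0|}\big(|t_0|^{-3}+1\big)<|t_0|^{-4}.$$
As long as (32) holds after $t_0$, Gronwall's inequality gives $Y(t)<|t_0|^{-4}\le\tau^{-4}$. By continuity, (32) holds on all of $[t_0,0)$, and $Y$ is bounded there.

Finally,
$$\|\nabla\tilde u\|_2=\|\omega_\theta\|_2\le R\|\Omega\|_2,\qquad\|u_\theta\|_4^4\le\|\Gamma\|_\infty^2\|F\|_2^2\le CY .$$
So $u\in L^\infty(t_0,0;L^4)$, and (6) gives $p_u\in L^\infty(t_0,0;L^2)$. Therefore
$$\rho^{-2}\int_{Q_\rho}\big(|v|^3+|p|^{3/2}\big)\le C\rho^{3/4}$$
for small $\rho$. By (F1), $(0,0)$ is regular. This contradiction proves Theorem 2. ∎
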